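\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\A}{\mathcal A}
\newcommand{\I}{\mathcal I}
\newcommand{\ii}{\mathrm i}
\newcommand{\hf}{\tfrac12}

\title[Bessel functions of dihedral groups]{A positive product formula for the Bessel functions of the dihedral groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
R\"osler conjectured that the Bessel function of a finite reflection group satisfies a product formula with a probability measure. We prove this for every dihedral group, provided the multiplicities exceed small explicit bounds that do not depend on the group. This includes $G_2$ and all non-crystallographic groups of rank two. The measure is built from finitely many independent random variables of beta type. Small multiplicities are not covered.
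\end{abstract}

\maketitle

\section{Introduction and formulation of results}

For $\gamma\ge0$ and $\nu=0,1,2,\dots$ normalise the modified Bessel function by
\[
\I_\nu(s)=\Gamma(\gamma+1)(s/2)^{-\gamma}I_{\gamma+\nu}(s)
=\sum_{j=0}^\infty\frac{(s/2)^{\nu+2j}}{j!\,(\gamma+1)_{\nu+j}},
\]
and let $\omega$ be the probability measure on $[-\pi,\pi]$ proportional to $|\sin\psi|^{2\gamma}d\psi$. Gegenbauer's product formula \cite[\S11.41]{W} states that
\begin{equation}\label{geg}
\I_0(r_1)\,\I_0(r_2)=\int\I_0\bigl(|r_1+r_2e^{\ii\psi}|\bigr)\,d\omega(\psi),\qquad r_1,r_2\ge0.
\end{equation}
For $\gamma=0$ this is the constant term of Graf's addition formula in order zero, cf.\ \cite[\S11.3]{W}.

Dunkl's theory \cite{Du} attaches a Bessel function $J(x,z)$ to each finite reflection group with non-negative multiplicities, namely the group average of the Dunkl kernel. R\"osler conjectured that, as in \eqref{geg}, the product $J(x,z)J(y,z)$ is always the integral of $J(\cdot,z)$ against a probability measure independent of $z$; see \cite[\S1]{R2} and the survey \cite{RV}. This is known when $J$ is a spherical function of a Cartan motion group, for three continuous series of type $B$ \cite{R2}, and for multiplicity $1$ by Biane, Bougerol and O'Connell \cite{BBO}. There are also a radial version \cite{R1} and a compact analogue of type $A_2$ \cite{BZ}. Integral representations of a single dihedral Bessel function are studied in \cite{AD,DD,De}. For the dihedral groups $I_2(5),I_2(6),I_2(7),\dots$ with positive multiplicities, the only published cases of the conjecture that we know are multiplicity $1$ and, for $I_2(6)=W(G_2)$, multiplicity $\hf$.

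In this note we prove the product formula for all dihedral groups and a two-parameter range of multiplicities. One step resembles Koelink's proof \cite{K} of a basic analogue of Graf's formula. He obtains a product formula as a Fourier coefficient with respect to orthogonal polynomials. A factor of the integrand is merged with the weight, which shifts one parameter, and connection coefficients then evaluate the integral. They vanish once the degree exceeds the shift. Similar coefficients occur here for Gegenbauer polynomials, with the fractional shifts $1/m,2/m,\dots$ in succession. The vanishing reappears when the shift reaches $1$, and it closes a system of differential equations that identifies the Fourier coefficients. The measure is constructed in \S2, the equations are derived in \S3, and the product formula is proved in \S4. Special cases follow in \S5, and \S6 says what remains open.

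To state the result we identify $\R^2$ with $\C$, fix an integer $m\ge1$, and distinguish two cases.
\begin{itemize}
\item[(I)] The group is $I_2(m)$, of order $2m$, with constant multiplicity $k$. The closed chamber $\mathcal C$ is $0\le\arg x\le\pi/m$. We put $\eta(x)=\Re x^m$ and $d\sigma\propto(\sin m\phi)^{2k}d\phi$.
\item[(II)] The group is $I_2(2m)$, with multiplicities $k_1,k_2$, and $k=k_1+k_2$. The chamber $\mathcal C$ is $0\le\arg x\le\pi/2m$. We put $\eta(x)=(\Re x^m)^2$ and $d\sigma\propto(\sin m\phi)^{2k_1}(\cos m\phi)^{2k_2}d\phi$.
\end{itemize}
In both cases $\gamma=mk$, the measure $\sigma$ is a probability measure on the arc of $\mathcal C$, and a point $x\in\mathcal C$ is determined by $|x|$ and $\eta(x)$. Let $p_n(\phi)$ be the orthonormal polynomials for $\sigma$, of degree $n$ in $\cos m\phi$. In case (II) we use polynomials in $\cos^2m\phi$, so only even $n$ occur. The expansion of the Dunkl kernel in harmonic polynomials, cf.\ \cite{Du,De}, gives
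\begin{equation}\label{series}
J(re^{\ii\phi},\rho e^{\ii\chi})=\sum_n\I_{mn}(r\rho)\,p_n(\phi)\,p_n(\chi).
\end{equation}
The reader may take this as the definition. The series converges locally uniformly, also with respect to the multiplicities.

\begin{theorem}\label{main}
Assume $k\ge\frac32$, and in case {\rm(II)} also $k_1,k_2\ge\hf$. For all $x,y\in\mathcal C$ there is a unique probability measure $\mu_{x,y}$ on $\{w\in\mathcal C:|w|\le|x|+|y|\}$ such that
\begin{equation}\label{product}
J(x,z)\,J(y,z)=\int J(w,z)\,d\mu_{x,y}(w),\qquad z\in\R^2.
\end{equation}
\end{theorem}

By analyticity \eqref{product} then holds for complex $z$ as well. Until the last paragraph of \S4 we assume that the inequalities in the theorem are strict.

\section{Construction of the measure}

Write a Hermitian $3\times3$ matrix as $H=G+\ii A$ with $G,A$ real, and put $a=(A_{23},A_{31},A_{12})^T$. A hat denotes the adjugate matrix. For $\xi\in\R^3$ we abbreviate
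\[
s=\xi\cdot a,\qquad Q=\xi^T\widehat G\,\xi .
\]
Let $u\ge0$, and let $\tau\in[-1,1]$ and $\zeta$ in the unit ball of $\R^3$ be independent, with densities proportional to
\[
(1-\tau)^{k-1}(1+\tau)^{k-1+u}\qquad\text{and}\qquad(1-|\zeta|^2)^{k-5/2}.
\]
For $H\ge0$ we define a random matrix $H'$ by keeping $G$ and replacing $a$ with
\begin{equation}\label{step}
a'=\tau a+\sqrt{1-\tau^2}\,\bigl(\widehat G-aa^T\bigr)^{1/2}\zeta .
\end{equation}
For a polynomial $P$ in the entries of $H$ we put $(B_uP)(H)=\E\,P(H')$. Finally, let
\[
q_l(x)={}_2F_1\bigl(-l,l+2k-1;k;\hf(1-x)\bigr),\qquad Y_l^\xi=Q^{l/2}q_l(s/\sqrt Q).
\]
So $q_l$ is the Gegenbauer polynomial of index $k-\hf$ with $q_l(1)=1$, and $Y_l^\xi$ is a polynomial in $G$ and $a$.

\begin{lemma}\label{lstep}
The matrix $H'$ is well defined and $H'\ge0$. The operator $B_u$ maps polynomials to polynomials, with coefficients rational in $k$, and commutes with multiplication by polynomials in $G$. Moreover,
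\begin{equation}\label{eigen}
B_uY_l^\xi=b_l(u)\,Y_l^\xi,\qquad b_l(u)=\frac{u(u-1)\cdots(u-l+1)}{(u+2k)_l}.
\end{equation}
\end{lemma}

\begin{proof}
We first show that $H\ge0$ if and only if $G\ge0$ and $aa^T\le\widehat G$. Necessity follows from $\Re\widehat H=\widehat G-aa^T$. If $G>0$, then $G^{-1/2}HG^{-1/2}$ has eigenvalues $1$ and $1\pm|\widehat G^{-1/2}a|$, which gives sufficiency. For singular $G$, replace $G$ by $G+\varepsilon I$, which increases $\widehat G$, and let $\varepsilon\downarrow0$.

So the square root in \eqref{step} exists. By Cauchy--Schwarz, $(\xi\cdot a')^2\le s^2+(Q-s^2)=Q$ for every $\xi$, whence $H'\ge0$.

Since $\zeta$ is rotation invariant, $\xi\cdot a'$ has the law of
\[
\tau s+\sqrt{1-\tau^2}\sqrt{Q-s^2}\,\zeta_1,
\]
where $\zeta_1$ has density proportional to $(1-\zeta_1^2)^{k-3/2}$. Its moments are polynomials in $s$ and $Q$ with coefficients rational in $k$. As powers of linear forms span all polynomials in $a$, the second statement follows.

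Gegenbauer's formula \cite{AAR} says that the mean of $q_l(\tau x+\sqrt{1-\tau^2}\sqrt{1-x^2}\,\zeta_1)$ over $\zeta_1$ is $q_l(\tau)q_l(x)$. Hence \eqref{eigen} holds with $b_l(u)=\E\,q_l(\tau)$. Here the factor $(1+\tau)^u$ has been merged with the Gegenbauer weight, and $b_l(u)$ is the constant term of $q_l$ in the Jacobi polynomials for the shifted weight. From $\E\,(\hf(1-\tau))^j=(k)_j/(2k+u)_j$ we get $b_l(u)={}_2F_1(-l,l+2k-1;2k+u;1)$, and the Chu--Vandermonde sum applies.
\end{proof}

Given $t_1,t_2,t_3\in\C$, define random matrices $H^{(1)},\dots,H^{(m)}\ge0$ by
\begin{equation}\label{chain}
H^{(1)}_{ij}=t_i\bar t_j,\qquad H^{(h+1)}_{ij}=t_i\bar t_j\,\bigl(H^{(h)}\bigr)'_{ij}.
\end{equation}
In the passage from $h$ to $h+1$ we use \eqref{step} with $u=h/m$ and new independent copies of $\tau$ and $\zeta$. The matrix $G=\Re H^{(m)}$ has diagonal entries $|t_i|^{2m}$.

Now fix $r_1,r_2>0$, draw $\psi$ from $\omega$, and run \eqref{chain} with
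\[
t_1=r_1,\qquad t_2=r_2e^{\ii\psi},\qquad t_3=t_1+t_2 .
\]
Define random points $x_i=|t_i|e^{\ii\phi_i}\in\mathcal C$, $i=1,2,3$, by
\begin{equation}\label{last}
\text{(I)}\quad\eta(x_i)=(G^{1/2}\zeta')_i,\qquad\qquad
\text{(II)}\quad\eta(x_i)=(G^{1/2}MG^{1/2})_{ii}.
\end{equation}
Here $\zeta'$ lies in the unit ball of $\R^3$ and $M$ is a real symmetric $3\times3$ matrix with $0<M<I$. They are independent of everything else, with densities proportional to
\[
(1-|\zeta'|^2)^{k-3/2}\qquad\text{and}\qquad(\det M)^{k_2-3/2}\det(I-M)^{k_1-3/2}.
\]
The values in \eqref{last} lie in $[-|t_i|^m,|t_i|^m]$ and $[0,|t_i|^{2m}]$ respectively, so the $x_i$ exist. The measure $\mu_{x,y}$ will be the conditional law of $x_3$ given $x_1=x$ and $x_2=y$.

\begin{lemma}\label{lrat}
All joint moments of the $|x_i|^2$ and $\eta(x_i)$ are rational functions of the multiplicities.
\end{lemma}

\begin{proof}
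In case (I) the odd moments of $\xi\cdot G^{1/2}\zeta'$ vanish, and the moment of order $2j$ is $(\xi^TG\xi)^j(\hf)_j/(k+1)_j$. In case (II) we use Constantine's beta integral for zonal polynomials \cite[thm.~7.2.10]{M}. For diagonal $\Xi$ it gives
\[
\E_M\bigl(\operatorname{tr}\Xi\,G^{1/2}MG^{1/2}\bigr)^j
=\sum_{|\lambda|=j}\frac{(k_2+\hf)_\lambda}{(k+1)_\lambda}\,C_\lambda(\Xi G),
\]
where $(c)_\lambda=\prod_i(c-\hf(i-1))_{\lambda_i}$. So in both cases the moments given $G$ are polynomials in $G$ with rational coefficients. By lemma~\ref{lstep}, the moments given $\psi$ are then polynomials in the $t_i,\bar t_i$ with rational coefficients. Finally, the Fourier coefficients of $\omega$ are rational in $\gamma$.
\end{proof}

\section{A system of differential equations}

In this section $k\ge2$ is an integer and $N=2k+2$. Let $X_1,X_2,X_3\in\C^{k+1}=\R^N$ have Hermitian Gram matrix $H$. The polynomials in $H$ are precisely the $U(k+1)$-invariant polynomials in $X_1,X_2,X_3$. We call this algebra $\A$. The polynomials in $G$ are the $O(N)$-invariants.

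Let $L^{(i)}_{\alpha\beta}$, $\alpha<\beta$, be the infinitesimal rotations in the coordinate planes of the variable $X_i$. Let $R_i$ be the generator of $X_i\mapsto e^{\ii\theta}X_i$, and put
\[
\Lambda_{ij}=\sum_{\alpha<\beta}L^{(i)}_{\alpha\beta}L^{(j)}_{\alpha\beta},\qquad
C=\sum_{i,j}\Lambda_{ij}.
\]
These operators preserve $\A$. The Casimir operator $C$ commutes with each $\Lambda_{ij}$. Let $\A_l$ be spanned by the products of the $Y_l^\xi$ with polynomials in $G$.

\begin{lemma}\label{lcas}
We have $\A=\bigoplus_l\A_l$. On $\A_l$ the operators $C$ and $B_u$ act as the scalars $-2l(l+2k-1)$ and $b_l(u)$. Furthermore $R_i\A_l\subset\A_{l+1}\oplus\A_{l-1}$.
\end{lemma}

\begin{proof}
The derivations $L_{\alpha\beta}=\sum_iL^{(i)}_{\alpha\beta}$ annihilate $G$, and $C=\sum L_{\alpha\beta}^2$. Writing $\xi$ as a vector product, we find real linear combinations $V,V'$ of the $X_i$ such that $s=\langle V,\ii V'\rangle$ and $Q=|V\wedge V'|^2$. Here the inner product and the wedge product are real.

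The function $s$ lies in a copy of the adjoint representation, so $Cs=-2(N-2)s=-4ks$. Up to sign, the numbers $L_{\alpha\beta}s$ are the coordinates of the bivector $V\wedge\ii V'-V'\wedge\ii V$. Its squared norm is $2(Q-s^2)$, as one sees by taking $V,V'$ orthonormal. So $C$ acts on polynomials in $s$ and $Q$ as
\[
2(Q-s^2)\,\partial_s^2-4ks\,\partial_s .
\]
Gegenbauer's differential equation gives the eigenvalue of $C$, and lemma~\ref{lstep} gives that of $B_u$.

The space $\A_0+\dots+\A_l$ consists of all polynomials of degree at most $l$ in $a$, and $\A_l$ has parity $(-1)^l$ in $a$. The derivation $R_i$ interchanges entries of $G$ and $A$ up to sign. Hence it reverses the parity and raises the degree in $a$ by at most one. For the Gaussian inner product $C$ is symmetric and $R_i$ is skew. So the $\A_l$ are orthogonal, and $R_i$ cannot lower $l$ by more than one either.
\end{proof}

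Fix $n_1,n_2,n_3\ge0$. Let $\mathcal V\subset\A$ consist of the polynomials that are harmonic and homogeneous of degree $n_i$ in $X_i$ for each $i$. This finite-dimensional space is preserved by $R_i$, $\Lambda_{ij}$ and $C$, hence also by $B_u$. It is the direct sum of the spaces $\mathcal V_l=\mathcal V\cap\A_l$.

On $\mathcal V$ we have $\Lambda_{ii}=-c_i$ with $c_i=n_i(n_i+2k)$. On $\mathcal V_0$ we have $\sum_j\Lambda_{ij}=0$. So on $\mathcal V_0$ the operator $\Lambda_{ij}$ is the scalar
\[
\lambda_{ij}=\hf(c_i+c_j-c_p),\qquad\{i,j,p\}=\{1,2,3\}.
\]

Take $t_i=e^{\ii\theta_i}$ in \eqref{chain}, and write $\theta_{ij}=\theta_i-\theta_j$, $\partial_i=\partial/\partial\theta_i$ and $Z=\exp\sum_i\theta_iR_i$. Let $\delta$ be evaluation at the matrix with all entries $1$. The functionals $T_h(P)=\E\,P(H^{(h)})$ on $\mathcal V$ satisfy
\[
T_1=\delta Z,\qquad T_{h+1}=T_h\,B_{h/m}\,Z .
\]
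For generic $\theta$ define operators on $\mathcal V$ by
\[
K_i^\pm(u)=\sum_{j\ne i}\cot\theta_{ij}\,(\Lambda_{ij}-\lambda_{ij})+(k+u)R_i\pm\tfrac14[C,R_i].
\]
The first sum preserves each $\mathcal V_l$ and vanishes on $\mathcal V_0$. By lemma~\ref{lcas}, the remaining terms equal the components of $R_i$ multiplied by the following factors:
\begin{equation}\label{table}
\begin{array}{c|cc}
 & \mathcal V_l\to\mathcal V_{l+1} & \mathcal V_{l+1}\to\mathcal V_l\\ \hline
K_i^+(u) & u-l & u+2k+l\\
K_i^-(u) & u+2k+l & u-l
\end{array}
\end{equation}

The next lemma is an instance of the compatibility between the trigonometric Knizhnik--Zamolodchikov equations and the dynamical difference equations, found by Tarasov and Varchenko \cite{TV}; see also \cite{EV}. We prove it directly.

\begin{lemma}\label{lkz}
For $h=1,\dots,m$ we have $\partial_iT_h=m\,T_hK_i^+(h/m)$.
\end{lemma}

\begin{proof}
We use three identities:
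\begin{equation}\label{three}
\delta K_i^-(0)=0,\qquad B_uK_i^-(u)=K_i^+(u)B_u,\qquad ZK_i^+(u)=K_i^-(u)Z.
\end{equation}
At the matrix with all entries $1$ we have $s=Q=0$, so $\delta$ annihilates $\mathcal V_l$ for $l\ge1$. By \eqref{table} the image of $K_i^-(0)$ has no component in $\mathcal V_0$. This proves the first identity. The second follows from \eqref{table} and $(u+2k+l)\,b_{l+1}(u)=(u-l)\,b_l(u)$.

For the third, note that the commutator with a complex structure has eigenvalues $0,\pm2\ii$ on $\mathfrak{so}(N,\C)$, and that $R_i+R_j$ commutes with $\Lambda_{ij}$. So $\Lambda_{ij}=\Lambda_{ij}^0+\Lambda_{ij}^++\Lambda_{ij}^-$, where $\Lambda_{ij}^0$ commutes with $R_i$ and $R_j$, and
\[
[R_i,\Lambda_{ij}^\pm]=\pm2\ii\Lambda_{ij}^\pm=-[R_j,\Lambda_{ij}^\pm].
\]
It follows that
\[
Z\Lambda_{ij}^\pm Z^{-1}=e^{\pm2\ii\theta_{ij}}\Lambda_{ij}^\pm,\qquad
\tfrac14[C,R_i]=-\ii\sum_{j\ne i}(\Lambda_{ij}^+-\Lambda_{ij}^-).
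\]
The third identity now reduces to $(\cot\theta\mp\ii)e^{\pm2\ii\theta}=\cot\theta\pm\ii$.

We also have $\partial_iZ=ZR_i$ and $K_i^+(u+1/m)=K_i^+(u)+R_i/m$. By \eqref{three}, $T_1K_i^+(0)=0$, which gives the case $h=1$. If the statement holds for $h$, and $u=h/m$, then
\[
\partial_iT_{h+1}=m\,T_hK_i^+(u)B_uZ+T_{h+1}R_i=T_{h+1}\bigl(mK_i^+(u)+R_i\bigr).\qedhere
\]
\end{proof}

\begin{lemma}\label{lpde}
Let $v\in\mathcal V_0$ and $\Phi(\theta)=T_m(v)$. Then $\Phi(0)=\delta(v)$, $\sum_i\partial_i\Phi=0$, and
\begin{equation}\label{pde}
\sum_{j\ne i}\tan\theta_{ij}\,\bigl(\partial_i\partial_j-m^2\lambda_{ij}\bigr)\Phi=2mk\,\partial_i\Phi,\qquad i=1,2,3.
\end{equation}
These conditions determine $\Phi$ among trigonometric polynomials.
\end{lemma}

\begin{proof}
The first two statements follow from $\delta B_u=\delta$ and from $\sum_iR_i=0$ on $\A$. For \eqref{pde} we apply lemma~\ref{lkz} with $h=m$, so that $u=1$. By \eqref{table}, $K_i^+(1)v=R_iv$, and therefore $\partial_i\Phi=m\,T_m(R_iv)$.

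Next we compute $K_i^+(1)R_jv$ for $j\ne i$, noting that $R_jv\in\mathcal V_1$.
\begin{itemize}
\item Its component in $\mathcal V_2$ vanishes, by \eqref{table}.
\item Its component in $\mathcal V_0$ is $2k+1$ times the $O(N)$-average of $R_iR_jv$. A complex structure has squared norm $N/2$ in $\mathfrak{so}(N)$, which has dimension $N(N-1)/2$. By Schur's lemma the average is $\Lambda_{ij}v/(N-1)$. So this component is $\lambda_{ij}v$.
\item Its component in $\mathcal V_1$ is $\cot\theta_{ij}[\Lambda_{ij},R_j]v=-\cot\theta_{ij}\,w_{ij}$, where $w_{ij}=[\Lambda_{ij},R_i]v$.
\end{itemize}
Consequently
\[
m^{-2}\partial_i\partial_j\Phi-\lambda_{ij}\Phi=-\cot\theta_{ij}\,T_m(w_{ij}).
\]
Multiply by $\tan\theta_{ij}$ and sum over $j\neq i$. Since $\sum_{j\ne i}w_{ij}=\hf[C,R_i]v=-2kR_iv$, we obtain \eqref{pde}.

Suppose two solutions differ. Let $\varphi$ be the lowest non-zero homogeneous part of their difference at $\theta=0$, of degree $d\ge1$. Then
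\[
\sum_j(\theta_i-\theta_j)\,\partial_j\partial_i\varphi=2mk\,\partial_i\varphi .
\]
By $\sum_j\partial_j\varphi=0$ and Euler's relation, the left side is $-(d-1)\partial_i\varphi$. So all $\partial_i\varphi$ vanish, a contradiction.
\end{proof}

The system \eqref{pde} depends on $m$, $k$ and the $n_i$ only through $mk$ and the $mn_i$. It is therefore unchanged when $(m,k,n_i)$ is replaced by $(1,mk,mn_i)$.

\section{Proof of the product formula}

We first show that, for each polynomial $P$ in $\eta(e^{\ii\phi_1})$ and $\eta(e^{\ii\phi_2})$,
\begin{equation}\label{weak}
\E\bigl[J(x_3,z)P(\phi_1,\phi_2)\bigr]
=\iint J(r_1e^{\ii\phi_1},z)\,J(r_2e^{\ii\phi_2},z)\,P(\phi_1,\phi_2)\,d\sigma(\phi_1)\,d\sigma(\phi_2).
\end{equation}
Expand both sides into homogeneous parts in $z$. By \eqref{series} and lemma~\ref{lrat}, each part is rational in the multiplicities. So we may assume that $k\ge2$ is an integer in case (I), and that $k_1,k_2\ge1$ are integers in case (II). By linearity we may then take $P=p_{n_1}(\phi_1)p_{n_2}(\phi_2)$.

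As in \cite{De}, we regard the $p_n$ as spherical harmonics. For $X\in\R^N$ define $\phi(X)$ as follows. In case (I), $|X|\cos m\phi(X)$ is the first coordinate of $X$. In case (II), it is the length of the projection of $X$ on the last $2k_2+1$ coordinates. The uniform measure on the sphere is mapped to $\sigma$, and $h_n(X)=|X|^np_n(\phi(X))$ is a harmonic polynomial of degree $n$.

Let $U$ be a uniformly distributed $N\times3$ matrix with orthonormal columns. Its first row has the law of $\zeta'$. The Gram matrix of the columns of its last $2k_2+1$ rows has the law of $M$, cf.\ \cite[\S3.3]{M}. So, given $G$, the angles $\phi_i$ are distributed as the angles $\phi(X_i)$ of the columns of $UG^{1/2}$. These columns form a uniformly rotated triple with real Gram matrix $G$. Apply lemma~\ref{lpde} to
\[
v=\int_{O(N)}\prod_{i=1}^3h_{n_i}(oX_i)\,do\in\mathcal V_0 .
\]
The moduli $|t_i|$ drop out by homogeneity, and with $\theta_i=\arg t_i$ we find
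\begin{equation}\label{coef}
\E\Bigl[\prod_{i=1}^3p_{n_i}(\phi_i)\Bigm|\psi\Bigr]=\Phi(\theta),\qquad
\Phi(0)=g:=\int p_{n_1}p_{n_2}p_{n_3}\,d\sigma .
\end{equation}

Now pass to dimension $D=2\gamma+2$. Choose spherical harmonics $f_i$ of degree $mn_i$ on $S^{D-1}$ such that $f_1f_2f_3$ has mean $g$. For $g=0$ take $f_i=0$. If $g\ne0$, then the $n_i$ have even sum and satisfy the triangle inequalities, and so do the $mn_i$. Under exactly these conditions the linearisation coefficient of three Gegenbauer polynomials is non-zero \cite[\S6.8]{AAR}, so multiples of zonal harmonics will do.

Let $e(\theta)$ be the unit vector at angle $\theta$ in a fixed plane of $\R^D$. Lemma~\ref{lpde}, with $(1,mk,mn_i)$ in place of $(m,k,n_i)$, shows that
\[
\int_{O(D)}\prod_{i=1}^3f_i\bigl(o\,e(\theta_i)\bigr)\,do
\]
solves the same system \eqref{pde} and has the same value $g$ at $0$. By uniqueness it equals $\Phi(\theta)$.

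Let $U_1,U_2,U_3$ be independent and uniform on $S^{D-1}$, and put $V=r_1U_1+r_2U_2$. The triple $(U_1,U_2,V/|V|)$ is a uniformly rotated copy of $(e(\theta_1),e(\theta_2),e(\theta_3))$, with $\psi$ drawn from $\omega$, and $|V|=|t_3|$. For a spherical harmonic $f$ of degree $\nu$ and a unit vector $e$, the Funk--Hecke formula \cite[ch.~9]{AAR} gives
\[
\E\bigl[e^{r\langle e,U_1\rangle}f(U_1)\bigr]=\I_\nu(r)f(e).
\]
We use it to evaluate the mean of $e^{\rho\langle V,U_3\rangle}\prod_if_i(U_i)$ in two ways, integrating first over $U_3$, or first over $U_1$ and $U_2$. The result is
\begin{equation}\label{graf}
\int\I_{mn_3}(\rho|t_3|)\,\Phi(\theta)\,d\omega(\psi)=g\,\I_{mn_1}(\rho r_1)\,\I_{mn_2}(\rho r_2).
\end{equation}
Multiply by $p_{n_3}(\chi)$ and sum over $n_3$. By \eqref{series} and \eqref{coef}, the left side becomes the left side of \eqref{weak} at $z=\rho e^{\ii\chi}$. Since $\sum_{n_3}g\,p_{n_3}(\chi)=p_{n_1}(\chi)p_{n_2}(\chi)$, the right side becomes the right side of \eqref{weak}. This proves \eqref{weak}.

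Taking $z=0$ in \eqref{weak} shows that $(\phi_1,\phi_2)$ has law $\sigma\otimes\sigma$. For general $z$ it then says that, almost surely,
\[
\E\bigl[J(x_3,z)\mid\phi_1,\phi_2\bigr]=J(x_1,z)J(x_2,z).
\]
Apply this to a countable dense set of $z$ and use continuity in $z$. We see that the conditional law of $x_3$ satisfies \eqref{product} for almost all $(\phi_1,\phi_2)$. It is supported in $|w|\le r_1+r_2$. Since $r_1,r_2$ were arbitrary, we have \eqref{product} for a dense set of pairs $(x,y)$.

Probability measures on a compact set form a weakly compact set, and $J$ is jointly continuous in its arguments and the multiplicities. So \eqref{product} extends to all $x,y$, and to the boundary values $k=\frac32$ and $k_i=\hf$. Finally, by \eqref{series}, formula \eqref{product} determines the integrals of all functions $|w|^{mn+2j}p_n(\arg w)$. These span the polynomials in $|w|^2$ and $\eta(w)$, so $\mu_{x,y}$ is unique. Theorem~\ref{main} is proved.\qed

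\section{Special cases}

\subsection*{The root system $G_2$}
This is case (II) with $m=3$. The theorem applies whenever $k_1,k_2\ge\hf$ and $k_1+k_2\ge\frac32$. The construction uses \eqref{step} twice, with $u=\frac13$ and $u=\frac23$.

\subsection*{Convolution on the chamber}
Uniqueness and compactness imply that $\mu_{x,y}$ is weakly continuous in $(x,y)$. Uniqueness also shows that $\delta_x*\delta_y=\mu_{x,y}$ is commutative and associative. So we obtain a probability preserving convolution on $\mathcal C$, for which the functions $J(\cdot,z)$ are multiplicative.

\subsection*{The formulas of Gegenbauer and Graf}
For $n_1=n_2=n_3=0$, formula \eqref{graf} is \eqref{geg}. Its derivation also makes sense for $D=2$, with exponentials as the $f_i$. It then yields Graf's product formula
\[
I_{\nu}(r_1)I_{\nu'}(r_2)=\frac1{2\pi}\int_{-\pi}^\pi I_{\nu+\nu'}(|t_3|)\,e^{\ii(\nu+\nu')\theta_3-\ii\nu'\psi}\,d\psi
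\]
for integer orders.

\subsection*{An identity for Gegenbauer polynomials}
For $n_1=n_2=n$ and $n_3=0$, the system \eqref{pde} is Gegenbauer's equation in $\theta=\theta_{12}$. Lemma~\ref{lpde} and rationality in $k$ give
\[
\frac{C_{mn}^{mk}(\cos\theta)}{C_{mn}^{mk}(1)}=\E\,\frac{C_n^k\bigl(\Re H^{(m)}_{12}\bigr)}{C_n^k(1)},\qquad k>\tfrac32 .
\]
For $n=1$ this can be checked by hand, since step $h$ multiplies the mean of $A_{12}$ by $h/(h+2mk)$. For example, when $m=3$ both sides equal $\cos^3\theta-3\cos\theta\sin^2\theta/(6k+1)$.

\section{Concluding remark}

Theorem~\ref{main} does not settle the rank two conjecture for small multiplicities. The two restrictions arise separately. The bound $k\ge\frac32$ comes from the law of $\zeta$ in \eqref{step}, and the bounds $k_i\ge\hf$ come from the law of $M$ in \eqref{last}. Below these bounds the moments still satisfy \eqref{weak}, by rationality, but the individual steps need no longer be positive. We have not been able to decide whether their composition is. We also make no claim about the axioms on supports which R\"osler's formulation requires for the convolution to be a hypergroup.

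\begin{thebibliography}{99}

\bibitem{AD} B.~Amri and N.~Demni, \emph{Laplace-type integral representations of the generalized Bessel function and of the Dunkl kernel of type $B_2$}, arXiv:1611.05696.

\bibitem{AAR} G.~E.~Andrews, R.~Askey and R.~Roy, \emph{Special Functions}, Cambridge University Press, 1999.

\bibitem{BZ} D.~Bakry and O.~Zribi, \emph{Hypergroup properties for the deltoid model}, preprint.

\bibitem{BBO} P.~Biane, P.~Bougerol and N.~O'Connell, \emph{Continuous crystal and Duistermaat--Heckman measure for Coxeter groups}, Adv. Math. \textbf{221} (2009), 1522--1583.

\bibitem{DD} L.~Deleaval and N.~Demni, \emph{Generalized Bessel functions of dihedral-type: expression as a series of confluent Horn functions and Laplace-type integral representation}, arXiv:2009.00230.

\bibitem{De} N.~Demni, \emph{Product formula for Jacobi polynomials, spherical harmonics and generalized Bessel function of dihedral type}, arXiv:0905.2265.

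\bibitem{Du} C.~F.~Dunkl, \emph{Integral kernels with reflection group invariance}, Canad. J. Math. \textbf{43} (1991), 1213--1227.

\bibitem{EV} P.~Etingof and A.~Varchenko, \emph{Dynamical Weyl groups and applications}, Adv. Math. \textbf{167} (2002), 74--127.

\bibitem{K} H.~T.~Koelink, \emph{Yet another basic analogue of Graf's addition formula}, J. Comput. Appl. Math. \textbf{68} (1996), 209--220.

\bibitem{M} R.~J.~Muirhead, \emph{Aspects of Multivariate Statistical Theory}, Wiley, 1982.

\bibitem{R1} M.~R\"osler, \emph{A positive radial product formula for the Dunkl kernel}, Trans. Amer. Math. Soc. \textbf{355} (2003), 2413--2438.

\bibitem{R2} M.~R\"osler, \emph{Bessel convolutions on matrix cones}, Compos. Math. \textbf{143} (2007), 749--779.

\bibitem{RV} M.~R\"osler and M.~Voit, \emph{Dunkl theory, convolution algebras, and related Markov processes}, arXiv:2609.26394.

\bibitem{TV} V.~Tarasov and A.~Varchenko, \emph{Difference equations compatible with trigonometric KZ differential equations}, Internat. Math. Res. Notices (2000), no.~15, 801--829.

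\bibitem{W} G.~N.~Watson, \emph{A Treatise on the Theory of Bessel Functions}, 2nd ed., Cambridge University Press, 1944.

\end{thebibliography}

\end{document}
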